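\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{\bf A first-moment proof of vacant percolation in the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the vacant region of the spherical Poisson
Boolean model in $\R^d$, $d\geq 2$, percolates at low intensity if the
radii have a finite $d$-th moment. The proof computes exactly the mean
number of chains of intersecting circles joining two coordinate axes.
It uses no renormalization and gives an explicit lower bound on the
critical intensity.
\end{abstract}

\section{Introduction}

The Boolean model \cite{Gilbert,Hall,MR} divides space into an
{\em occupied region}, covered by random balls with Poisson centres, and
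an uncovered {\em vacant region}. One expects that when the centres are
sparse enough, the occupied region has only bounded components while the
vacant region has an unbounded one. For heavy-tailed radii, the existing
proofs of the second assertion control the balls one length scale at a
time. In this note we replace that analysis by a single geometric series.

Here is the model. Fix $d\geq 2$ and $\lambda>0$, and let $\rho$ be a
nonnegative random variable, not almost surely zero, with law $\mu$. Take
a Poisson process on $\R^d\times[0,\infty)$ with intensity measure
$\lambda\,dy\,\mu(dr)$, and for each of its points $(y,r)$ draw the
closed Euclidean ball $B(y,r)$. Write $Z_\lambda$ for the union of these
balls and $Z^*_\lambda:=\R^d\setminus Z_\lambda$ for the vacant region.
A set {\em percolates} if one of its connected components is unbounded.
Put
$$
\lambda_c:=\inf\{\lambda:\Pr[Z_\lambda \mbox{ percolates}]>0\};
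\qquad
\lambda_c^*:=\inf\{\lambda:\Pr[Z^*_\lambda \mbox{ percolates}]=0\}.
$$
Both probabilities are in fact $0$ or $1$, by ergodicity \cite{MR}.

When $\E[\rho^d]=\infty$ the balls cover all of space \cite{Hall}, and
both thresholds vanish. Otherwise $\lambda_c>0$, by a theorem of
Gou\'er\'e \cite{Gouere}. The counterpart for the vacant region was
obtained by Penrose \cite{Penrose} and, independently, by Ahlberg,
Tassion and Teixeira \cite{ATT2}:

\begin{theo}
\label{thm:main}
{\rm \cite{Penrose,ATT2}}
The condition $\E[\rho^d]<\infty$ implies $\lambda_c^*>0$.
\end{theo}

We prove it in the following quantitative form. Let $\omega_d$ be the
volume of the unit ball in $\R^d$, and let $o$ be the origin.

\begin{theo}
\label{thm:quant}
Suppose $a:=\lambda\omega_d\E[\rho^d]<1/4$. Then
\begin{equation}
\label{eq:bound}
\Pr[\,o \mbox{ lies in an unbounded component of } Z^*_\lambda\,]
\;\geq\; 1-\frac{4a}{\pi(1-4a)}.
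\end{equation}
\end{theo}

For $a\leq 1/6$ the right side of (\ref{eq:bound}) is at least
$1-2/\pi>0$. So Theorem \ref{thm:quant} gives Theorem \ref{thm:main},
with
$$
\lambda_c^*\;\geq\;\frac{1}{6\,\omega_d\,\E[\rho^d]}.
$$

The two earlier proofs run as follows. Penrose \cite{Penrose}, adapting
the method of \cite{Gouere}, derives a recursive inequality for
rectangle-crossing probabilities, shows that these are summable over
scales, and glues together vacant crossings of larger and larger
rectangles. He also has a direct argument, based on the occupied
components attached to a half-line, which yields $\lambda_c^*>0$ when
$\E[\rho^{d+1}]<\infty$. Ahlberg, Tassion and Teixeira \cite{ATT2} use a
Peierls argument, in which necklaces of discs around the origin are
sorted by the scale of their second largest disc. They control each scale
by an exponential decay estimate for the model with truncated radii,
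obtained by coarse-graining. With input from \cite{ATT}, both papers go
on to show that $\lambda_c^*=\lambda_c$ in the plane. We do not address
that further result.

Our method is to count chains of {\em circles} instead of discs. In the
plane, two discs of radii $s$ and $t$ meet when the difference of their
centres lies in a set of area $\pi(s+t)^2$, and multiplying such factors
along a chain brings in fourth moments. For their boundary circles the
area is only $4\pi st$. Circles suffice, since they contain the boundary
of every vacant component. If the vacant component of $o$ is bounded,
some chain of circles must lead from one coordinate axis to the other.
In such a chain each circle has two contacts, with a neighbour or with an
axis, and each contact costs one power of its radius. Hence only the
second moment appears.

Several ingredients are borrowed. Ignoring balls that lie inside their
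predecessor goes back to Hall's branching process proof \cite{Hall} that
$\lambda_c>0$ when $\E[\rho^{2d-1}]<\infty$. The area $4\pi st$ is a
case of Poincar\'e's formula in integral geometry \cite{Santalo}, and
first-moment counts of chains have been used for Poisson sticks (see
e.g.\ \cite{IJ}). The passage from $d=2$ to $d\geq3$ through a planar
section is as in \cite{Penrose,ATT2}. What we have not seen elsewhere is
the count between two axes in Lemma \ref{lem:count}, and its use for
vacant percolation.

Section \ref{sec:prep} contains two planar lemmas, and Section
\ref{sec:proof} deduces Theorem \ref{thm:quant}. The only facts we need
about Poisson processes are the mapping theorem (a measurable image of a
Poisson process is Poisson, with the image intensity measure) and the
multivariate Mecke formula. The latter says that, for a Poisson process
with $\sigma$-finite intensity measure $m$, the mean number of ordered
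$n$-tuples of distinct points lying in a measurable set $A$ is
$m^{\otimes n}(A)$. See \cite[Chapters 4 and 5]{LP} for both.

\section{Preparation for the proof}
\label{sec:prep}

In this section we work in the plane. Let $\nu$ be a finite measure on
$[0,\infty)$ such that
$$
a(\nu):=\int \pi s^2\,\nu(ds)<\infty .
$$
Take a Poisson process on $\R^2\times[0,\infty)$ with intensity measure
$dx\,\nu(ds)$. Each of its points $(x,s)$ gives a closed {\em disc} with
centre $x$ and radius $s$, bounded by a {\em circle} (a single point if
$s=0$). Let $Z$ be the union of the discs. The mean number of discs
meeting $B(o,R)$ is $\int\pi(R+s)^2\nu(ds)<\infty$. So, after discarding
a null event, every bounded set meets only finitely many discs. In
particular $Z$ is closed.

A {\em chain} is a sequence of $n\geq1$ distinct circles of the process,
in which consecutive circles intersect. A {\em bridge} is a chain whose
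first circle meets the horizontal axis and whose last circle meets the
vertical axis.

\begin{lemm}
\label{lem:count}
For each $n\geq 1$, the mean number of bridges with $n$ circles is
$(4a(\nu))^n/\pi$.
\end{lemm}

\begin{proof}
Fix radii $s_1,\ldots,s_n$. We compute the Lebesgue measure of the set of
centres $(x_1,\ldots,x_n)$ that make a bridge, using as coordinates $x_1$
and the increments $u_i:=x_{i+1}-x_i$, $1\leq i<n$. This change of
variables preserves measure.

Circles $i$ and $i+1$ intersect if and only if
$|s_i-s_{i+1}|\leq\|u_i\|\leq s_i+s_{i+1}$. This places $u_i$ in an
annulus of area
$$
\pi(s_i+s_{i+1})^2-\pi(s_i-s_{i+1})^2=4\pi s_is_{i+1}.
$$
Now fix the increments. The first circle meets the horizontal axis if and
only if the second coordinate of $x_1$ lies in $[-s_1,s_1]$. The last
circle meets the vertical axis if and only if the first coordinate of
$x_1+u_1+\cdots+u_{n-1}$ lies in $[-s_n,s_n]$. Together these conditions
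place $x_1$ in a rectangle of area $4s_1s_n$. The required measure is
therefore
$$
4s_1s_n\prod_{i=1}^{n-1}4\pi s_is_{i+1}
=\frac1\pi\prod_{i=1}^n 4\pi s_i^2 .
$$
By the Mecke formula, the mean number of bridges is the integral of this
against $\nu(ds_1)\cdots\nu(ds_n)$, which equals $(4a(\nu))^n/\pi$.
\end{proof}

The second lemma is ordinary planar duality: the outer contour of a
bounded vacant component containing $o$ consists of circular arcs and
crosses both axes. To avoid tracing contours, we use the classical
argument with continuous logarithms (cf.\ \cite{Eilenberg}).

\begin{lemm}
\label{lem:dual}
If there is no bridge, then $o$ lies in an unbounded component of
$\R^2\setminus Z$.
\end{lemm}

\begin{proof}
If a disc contained $o$, its circle alone would be a bridge. So $o$ lies
in a component $V$ of the open set $\R^2\setminus Z$. Suppose $V$ is
bounded. Each point of $\partial V$ belongs to $Z$ but is interior to no
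disc, so $\partial V$ is covered by a finite family ${\cal F}$ of
circles of the process.

Let $K_1$ be the union of those circles of ${\cal F}$ that belong to some
chain in ${\cal F}$ starting on the horizontal axis, and let $K_2$ be the
union of the other circles of ${\cal F}$. These compact sets are disjoint
and cover $\partial V$. By construction $K_2$ misses the horizontal axis.
Since there is no bridge, $K_1$ misses the vertical axis.

Identify $\R^2$ with $\C$. Each of $K_1$ and $K_2$ misses a line through
$o$, so $z$ has a continuous logarithm on each, and hence on
$K_1\cup K_2$. By Tietze's theorem this logarithm extends to a continuous
function $g:\C\to\C$. Put $f(z):=e^{g(z)}$ for $z\in V$, and $f(z):=z$
for $z\notin V$. Then $f$ is continuous, because the two formulas agree
on $\partial V$, and it has no zero, because $o\in V$. So the winding
number about $o$ of the loop $\theta\mapsto f(Re^{i\theta})$ does not
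depend on $R\geq0$. But it is $0$ for $R=0$ and $1$ for large $R$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:quant}}
\label{sec:proof}

By Lemma \ref{lem:dual}, Markov's inequality and Lemma \ref{lem:count},
if $a(\nu)<1/4$ then
\begin{equation}
\label{eq:planar}
\Pr[\,o \mbox{ lies in no unbounded component of } \R^2\setminus Z\,]
\leq\sum_{n\geq1}\frac{(4a(\nu))^n}{\pi}
=\frac{4a(\nu)}{\pi(1-4a(\nu))}.
\end{equation}
For $d=2$, take $\nu=\lambda\mu$. Then $a(\nu)=a$, and (\ref{eq:planar})
is (\ref{eq:bound}).

For $d\geq3$, write the centre of a ball as
$y=(x,v)\in\R^2\times\R^{d-2}$. The ball $B(y,r)$ meets the plane
$H:=\R^2\times\{0\}$ if and only if $\|v\|\leq r$, and it then cuts out
the disc with centre $x$ and radius $s=(r^2-\|v\|^2)^{1/2}$. By the
mapping theorem, the pairs $(x,s)$ form a Poisson process with intensity
measure $dx\,\nu(ds)$, where $\nu$ is the image under $(v,r)\mapsto s$ of
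the measure ${\bf 1}\{\|v\|\leq r\}\,\lambda\,dv\,\mu(dr)$. The total
mass of $\nu$ is $\lambda\omega_{d-2}\E[\rho^{d-2}]<\infty$. Since the
areas of the parallel sections of a ball integrate to its volume,
$$
a(\nu)=\lambda\int\!\!\int_{\|v\|\leq r}\pi(r^2-\|v\|^2)\,dv\,\mu(dr)
=\lambda\int\omega_d r^d\,\mu(dr)=a .
$$
Thus (\ref{eq:planar}) applies to $Z=Z_\lambda\cap H$. An unbounded
component of $H\setminus Z$ is contained in an unbounded component of
$Z^*_\lambda$, so (\ref{eq:bound}) follows. This proves Theorem
\ref{thm:quant}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ATT}
D. Ahlberg, V. Tassion and A. Teixeira (2018).
Sharpness of the phase transition for continuum percolation in $\R^2$.
{\em Probab. Theory Related Fields} {\bf 172}, 525--581.

\bibitem{ATT2}
D. Ahlberg, V. Tassion and A. Teixeira (2018).
Existence of an unbounded vacant set for subcritical continuum percolation.
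{\em Electron. Commun. Probab.} {\bf 23}, 1--8. arXiv:1706.03053.

\bibitem{Eilenberg}
S. Eilenberg (1936).
Transformations continues en circonf\'erence et la topologie du plan.
{\em Fund. Math.} {\bf 26}, 61--112.

\bibitem{Gilbert}
E. N. Gilbert (1961).
Random plane networks.
{\em J. Soc. Indust. Appl. Math.} {\bf 9}, 533--543.

\bibitem{Gouere}
J.-B. Gou\'er\'e (2008).
Subcritical regimes in the Poisson Boolean model of continuum percolation.
{\em Ann. Probab.} {\bf 36}, 1209--1220.

\bibitem{Hall}
P. Hall (1985).
On continuum percolation.
{\em Ann. Probab.} {\bf 13}, 1250--1266.

\bibitem{IJ}
S. K. Iyer and S. K. Jhawar (2019).
Phase transitions and percolation at criticality in enhanced random
connection models. arXiv:1908.00346.

\bibitem{LP}
G. Last and M. Penrose (2018).
{\em Lectures on the Poisson Process.} Cambridge University Press.

\bibitem{MR}
R. Meester and R. Roy (1996).
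{\em Continuum Percolation.} Cambridge University Press.

\bibitem{Penrose}
M. D. Penrose (2018).
Non-triviality of the vacancy phase transition for the Boolean model.
{\em Electron. Commun. Probab.} {\bf 23}, no. 49, 1--8. arXiv:1706.02197.

\bibitem{Santalo}
L. A. Santal\'o (1976).
{\em Integral Geometry and Geometric Probability.} Addison-Wesley.

\end{thebibliography}

\end{document}
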